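\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Finite Rigid Sets for Edge-Preserving Maps of Arc Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a compact surface with marked points, possibly non-orientable and possibly with boundary, whose triangulations have $d\geq 5$ arcs. We construct a subcomplex of its arc complex, with at most $4d+6$ vertices, on which every edge-preserving map to an arc complex of no greater dimension is induced by a homeomorphism. This removes the injectivity hypotheses from the finite rigidity theorems of Shinkle and Sadanand--Shinkle. The bound $d\geq5$ is sharp, and the number of vertices is optimal up to a constant factor. If the dimension of the target is larger by $k$, we show that the map is still induced by an embedding outside at most $20k$ triangles. For closed orientable surfaces that are large in terms of $k$, we determine exactly when one arc complex embeds in the other.
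\end{abstract}

\section{Introduction}

In this paper a \emph{surface} is a compact, connected surface, orientable or not, with a finite nonempty set of marked points that meets every boundary component. Harer's \emph{arc complex} $\A(S)$ \cite{Harer} has a vertex for each isotopy class of essential arcs on $S$ and a simplex for each set of classes that can be realized disjointly. We put $d(S)=\dim\A(S)+1$, and we write $S_{g,n}$ for the closed orientable surface of genus $g$ with $n$ marked points. Irmak--McCarthy \cite{IM} showed that injective simplicial self-maps of $\A(S_{g,n})$ come from homeomorphisms. Related theorems are due to Irmak \cite{IrmakN} for non-orientable surfaces, to Disarlo \cite{Disarlo} for surfaces with boundary, and to Parlier--Weber \cite{PW} for embeddings $\A(S)\to\A(S')$ with $d(S')\leq d(S)$.

These results follow Ivanov's theorem on the curve complex \cite{Ivanov}, whose rigidity Aramayona--Leininger \cite{AL1,AL2} showed to be visible on a finite subcomplex. Shinkle \cite{Shinkle} did the same for arcs. She proved that for $S=S_{g,n}\neq S_{0,3}$ there is a finite subcomplex of $\A(S)$ all of whose locally injective simplicial maps to $\A(S')$, for $S'$ closed and orientable with $d(S')\leq d(S)$, are induced by homeomorphisms. Sadanand--Shinkle \cite{SS} obtained a version for most orientable surfaces with boundary, assuming that the map is injective and that $d(S')=d(S)$. Both theorems have an injectivity hypothesis and a dimension hypothesis, and neither states a bound on the size of the subcomplex. We remove the first hypothesis, give such a bound, and describe what happens without the second.

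A simplicial map is \emph{edge-preserving} if it collapses no edge, that is, if it is a graph homomorphism on $1$-skeleta. Locally injective maps are edge-preserving, but an edge-preserving map is free to identify any two arcs that cross.

\begin{theorem}\label{main}
Let $S$ be a surface with $d(S)\geq 5$. There is a subcomplex $\X\subseteq\A(S)$ with at most $4d(S)+6$ vertices such that, for every surface $S'$ with $d(S')\leq d(S)$, every edge-preserving map
\[\lambda:\X\to\A(S')\]
is induced by a homeomorphism $S\to S'$. This homeomorphism is unique up to isotopy.
\end{theorem}

We call a subcomplex with this property \emph{strongly rigid}. The theorem covers every $S_{g,n}$ with $\dim\A(S_{g,n})>2$. In Section \ref{exceptional} we show that it fails for $S_{0,3}$, for $S_{1,1}$, and for a surface with $d(S)=4$, and that a strongly rigid set must have more than $d(S)$ vertices.

\begin{corollary}\label{whole}
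If $d(S)\geq5$ and $d(S')\leq d(S)$, then every edge-preserving map $\A(S)\to\A(S')$ is induced by a homeomorphism, unique up to isotopy.
\end{corollary}

If $d(S')$ is large enough, $\X$ fits inside a single simplex of $\A(S')$, so a statement about all targets must allow an error that grows with $d(S')-d(S)$. A linear error suffices.

\begin{theorem}\label{stable}
The complex $\X$ of Theorem \ref{main} contains a triangulation $T$ with the following property. Let $S'$ be any surface, let $\lambda:\X\to\A(S')$ be edge-preserving, and put $k=d(S')-d(S)$. There is a set $U$, obtained from $S$ by deleting the boundary, the marked points and at most $20k$ closed triangles of $T$, and an embedding $H:U\to S'$ which takes triangles onto triangles and takes each arc $a$ of $\X$ with interior in $U$ to $\lambda(a)$. This accounts for all but at most $480k$ vertices of $\X$.
\end{theorem}

When $S$ is closed, orientable and large in terms of $k$, we can bridge the deleted triangles and obtain an exact answer.

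\begin{theorem}\label{classify}
For every $k\geq0$ there is a number $d_0$ with the following property. If $S=S_{g,n}$ and $d(S)\geq d_0$, then $\A(S)$ has a finite subcomplex $\Y$ such that, for every $S'=S_{g',n'}$ with $d(S')\leq d(S)+k$, the following are equivalent:
\begin{enumerate}[(i)]
\item there is an edge-preserving map $\Y\to\A(S')$;
\item there is an injective simplicial map $\A(S)\to\A(S')$;
\item $g\leq g'$ and $g+n\leq g'+n'$.
\end{enumerate}
\end{theorem}

Our last result strengthens the exhaustion theorem of \cite{Shinkle}.

\begin{theorem}\label{exhaust}
If $d(S)\geq5$, then $\A(S)$ is the union of an increasing sequence of finite strongly rigid sets.
\end{theorem}

\begin{remark}
The order of the error in Theorem \ref{stable} is correct: adding a marked point inside each of $j$ triangles raises $d$ by $3j$ and destroys those $j$ triangles. We make no claim that the constants are optimal, and our proof of Theorem \ref{classify} gives a very large $d_0$.
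\end{remark}

Edge-preserving maps of entire curve graphs were studied by Hern\'andez Hern\'andez \cite{HH} and Irmak \cite{IrmakE1,IrmakE2}; see \cite{HHH} for recent work in the non-orientable case. For flip graphs, Aramayona--Koberda--Parlier \cite{AKP} and Shinkle \cite{ShinkleF} treat injective maps with no restriction on the target. A map of arc complexes need not take flips to flips when $d(S')>d(S)$, so those results do not apply here. Our plan of matching triangles, gluing them, and then spreading along flips comes from \cite{IM,Shinkle}. The $5$-cycles given by pentagons are a familiar tool for injective maps of flip graphs \cite{KP,AKP,ShinkleF}. What we use in place of injectivity is that these cycles have odd length.

\section{The Arc Complex}

An \emph{arc} joins marked points, and its interior is embedded and misses the boundary and the marked points. It may not cut off an unmarked monogon or be parallel to a boundary segment between consecutive marked points. We identify arcs with their isotopy classes, and say that two arcs \emph{cross} if they cannot be made disjoint. Homeomorphisms and isotopies preserve the set of marked points.

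Suppose $d(S)\geq2$. A \emph{triangulation} is a maximal simplex of $\A(S)$. It cuts $S$ into triangles and has
\[d(S)=3n+\beta-3\chi(S)\]
arcs, where $n$ and $\beta$ count the interior and boundary marked points. Gluing ideal triangles gives a complete hyperbolic metric on the complement of the marked points, in which every arc has a unique geodesic representative, and these representatives intersect minimally. The link of a simplex $\sigma$ is the join of the arc complexes of the pieces obtained by cutting $S$ along $\sigma$. A \emph{flip} changes exactly one arc of a triangulation.

\begin{prop}[Hatcher \cite{Hatcher}]\label{flips}
Any two triangulations of a surface are joined by a finite sequence of flips.
\end{prop}

The \emph{dual graph} $\Gamma(T)$ of a triangulation $T$ has the triangles of $T$ as vertices and the arcs of $T$ as edges. It is connected, and its degrees are at most three. A \emph{path} will always have at least one edge and no repeated vertex, and we name it by its edges. The triangles of a path $w=e_1\cdots e_m$, glued along the $e_i$, form an $(m+3)$-gon, which is a piece of $S$ cut along $T\setminus w$. Let $[w]$ be the diagonal of this polygon that crosses all the $e_i$. In particular, $[a]$ replaces $a$ in a flip. The diagonals of the polygon are exactly the $e_i$ and the arcs $[u]$ for subpaths $u$ of $w$.

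\begin{lemma}\label{cross}
If paths $u$ and $w$ have no common vertex, then $[u]$ and $[w]$ are distinct and disjoint. If they end at the same vertex and arrive there along different edges, then $[u]$ and $[w]$ cross.
\end{lemma}

\begin{proof}
In the first case the arcs lie in different pieces of $S$ cut along $T\setminus(u\cup w)$. In the second, their geodesic representatives run from two different corners of one ideal triangle to the opposite sides, so they meet transversely.
\end{proof}

In a path $abc$, each of $a$ and $c$ meets $b$ at a corner of a triangle, and so singles out an end of $b$. We call the path a \emph{fan} if these ends coincide and a \emph{zigzag} otherwise. In the hexagon of $abc$, the diagonal $[abc]$ is disjoint from $[a]$, $[c]$, $[ab]$ and $[bc]$, and
\begin{equation}\label{hex}
abc\text{ is a fan}\iff [ab]\text{ crosses }[bc]\iff [abc]\text{ is disjoint from }[b].
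\end{equation}

\begin{lemma}\label{links}
Let $a,b$ be distinct arcs of a triangulation $T$. If $ab$ is a path, then the link of $T\setminus\{a,b\}$ is the $5$-cycle $a,\,b,\,[a],\,[ab],\,[b]$. Otherwise this link is a bipartite graph.
\end{lemma}

\begin{proof}
The first statement describes the diagonals of a pentagon. If $a$ and $b$ have no common vertex in $\Gamma(T)$, the link is a join of two discrete sets. In the remaining case $a$ and $b$ are parallel edges, or a loop and an adjacent edge. The piece containing them is then a digon with one interior marked point, an annulus with one marked point on each boundary circle, or a M\"obius band with two boundary marked points.

The arc complex of this piece is a graph, connected by Proposition \ref{flips}. Its degrees are at most two, because deleting one arc from a triangulation leaves a quadrilateral, a once-marked monogon or a M\"obius band with one marked point, and these contain two, one and one arcs respectively. The graph is not a cycle: for the annulus it is infinite, and in the other two cases a loop enclosing the interior marked point or the crosscap has degree one. So it is a tree.
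\end{proof}

\section{Exceptional Cases}\label{exceptional}

The complex $\A(S_{1,1})$ is the Farey complex. Reducing numerators and denominators modulo $2$ gives a proper $3$-coloring of its vertices. Hence every subcomplex has an edge-preserving map to a $2$-simplex of $\A(S_{0,3})$, and none is strongly rigid. Thus local injectivity cannot be dropped from Shinkle's theorem for $S_{1,1}$. There is no strongly rigid set for $S_{0,3}$ either, since $\A(S_{0,3})$ embeds in $\A(S_{1,1})$ \cite[Section 3]{Shinkle}.

For an example with $d=4$ we use a known coincidence from the theory of cluster algebras. Let $S$ be a disk with one boundary marked point $o$ and two interior marked points $x,y$. Triangulate it by an arc $c$ from $o$ to $y$, an arc $e$ from $y$ to $x$, and arcs $a,b$ from $o$ to $x$ on either side of $c\cup e$. Let $S'$ be an annulus with two marked points on each boundary circle. Triangulate it by an arc $e$ cutting off a triangle and three arcs $a,b,c$ joining the two circles, with $a,b,e$ bounding a triangle. In both cases the quiver of the triangulation is an oriented $4$-cycle $a,c,b,e$ with one further arrow between $a$ and $b$. For an orientable surface with nonempty boundary, the arc complex embeds in the tagged arc complex, with equality if there are no interior marked points, and the tagged arc complex is the cluster complex of the quiver \cite[Section 7 and Theorem 7.11]{FST}. So $\A(S)$ embeds in $\A(S')$, although $d(S)=d(S')=4$. The hypothesis $d(S)\geq5$ therefore cannot be lowered, even for injective maps.

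Finally, let $d=d(S)\geq5$. As observed for curves in \cite{AL1}, a subcomplex with at most $d$ vertices embeds in any simplex with $d$ vertices. It thus embeds in the arc complexes of both the $(d+3)$-gon and the once-marked $d$-gon, so it is not strongly rigid.

\section{The General Case}\label{general}

From now on $d=d(S)\geq5$. The complex $\X$ will consist of a well-chosen triangulation $T$ and arcs crossing it at most three times. We first bound the number of places where the extra room in $S'$ can affect a map of $\X$. Elsewhere, Lemma \ref{links} forces pentagons to go to pentagons. Comparing the pentagons inside a hexagon then shows that triangles go to triangles and are glued in the same way. This gives Theorem \ref{stable}, and Theorem \ref{main} follows from the case $k=0$.

\begin{lemma}\label{choice}
There is a triangulation $T$ of $S$ whose dual graph $\Gamma$ has the following properties.
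\begin{enumerate}[(a)]
\item It has no loops or multiple edges.
\item Either it is a path, or it has no vertex of degree one.
\item No $3$-cycle has two vertices of degree two.
\item At most six edges lie in two $3$-cycles or in a $3$-cycle with a vertex of degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove an open disk around each interior marked point to get a compact surface $\Sigma$ with first Betti number $r$, so that $d=3r-3+\beta$. If $r=0$, then $S$ is a polygon and we take all the diagonals at one vertex.

Otherwise, suppose $\Sigma$ is a regular neighborhood of a circle or trivalent graph $G$. Join $G$ to the boundary of $\Sigma$ by $\beta$ disjoint legs starting at interior points of edges, each circle of $\partial S$ receiving as many legs as it has marked points. The result is dual to a triangulation of $S$, whose dual graph is $G$ subdivided at the feet of the legs. If $r=1$, this is a cycle of length $d$, as required.

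For $r\geq2$, build $\Sigma$ from an annulus or M\"obius band by attaching bands one at a time. Each band adds an edge to $G$, and we may slide its feet along the boundary. The first band turns a circle into a theta graph. Every boundary circle of a thickened loopless trivalent graph runs beside at least two edges, so each later band can be made to join the midpoints of two different edges. The second band thus gives the complete graph $K_4$. Each further band keeps the graph simple and creates at most one $3$-cycle, whose edges lie in no other $3$-cycle. So for $r\geq3$ the graph $G$ is simple and at most six of its edges lie in two $3$-cycles. Every subdivision of $G$ then satisfies (a)--(d).

If $r=2$, then $\beta\geq2$, and we attach the first two legs to different edges of the theta graph. Then $\Gamma$ is a subdivision of $K_4$ minus an edge, and again (a)--(d) hold.
\end{proof}

Fix such a $T$. Let $b$ be an edge of $\Gamma$ whose ends both have degree at least two. By (a) and (c), it is the middle edge of some path $abc$. Choose one, taking a zigzag if possible, and call it the \emph{test path} of $b$. We define $\X$ to be the subcomplex spanned by
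\[T\ \cup\ \{[w]: w\text{ a path with one or two edges}\}\ \cup\ \{[w]: w\text{ a test path that is a fan}\}.\]

Let $v_j$ be the number of vertices of degree $j$, so that $3v_3+2v_2\leq2d$. There are $3v_3+v_2$ paths with two edges. If the ends of $b$ have degrees three and two, one choice of $a,c$ singles out opposite ends of $b$; if both have degree three, two choices do. Such a choice is a zigzag unless it closes up into a $3$-cycle. At most $v_2$ edges have both ends of degree two, so by (d) at most $v_2+6$ test paths are fans. Hence the number of vertices of $\X$ is at most
\[2d+(3v_3+v_2)+(v_2+6)\leq4d+6.\]

The next four lemmas hold for any triangulation $T$ of $S$ and any edge-preserving map $\lambda$ to $\A(S')$ from a subcomplex spanned by a set of arcs containing $T$. For $t\in T$ write $t'=\lambda(t)$, and for a path $w=e_1\cdots e_m$ write $w'=e_1'\cdots e_m'$. The $d$ arcs $t'$ are distinct and disjoint, so $k=d(S')-d\geq0$. Add a set $E$ of $k$ arcs to obtain a triangulation $\widehat T=\lambda(T)\cup E$ of $S'$.

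Let $w$ be a path for which $\lambda[w]$ is defined. We call $w$ \emph{tame} if $\lambda[w]$ lies in the link of $\widehat T\setminus w'$, and \emph{stray} if $\lambda[w]$ lies in the link of $\lambda(T)$. We call $t\in T$ \emph{exposed} if $t'$ and an arc of $E$ are sides of a common triangle of $\widehat T$. Note that $\lambda[w]$ always lies in the link of $\lambda(T)\setminus w'$, so tameness is automatic when $k=0$.

\begin{lemma}\label{count}
At most $4k$ edges are exposed, and a family of vertex-disjoint stray paths has at most $k$ members. If $\lambda[w]$ is defined, $w$ is not stray, and no edge of $w$ is exposed, then $w$ is tame.
\end{lemma}

\begin{proof}
An arc of $E$ shares a triangle with at most four other arcs. By Lemma \ref{cross}, the arcs $\lambda[w]$ of vertex-disjoint stray paths are distinct and span a simplex with $\lambda(T)$, so there are at most $k$ of them.

If $w$ is not stray, then $\lambda[w]$ equals or crosses an arc of $w'$. If it equals one, $w$ is tame. If it crosses one, it does not belong to $E$. Were it also to cross an arc of $E$, two of its successive crossings with $\widehat T$ would be with an arc of $E$ and an arc of $w'$, and $w$ would have an exposed edge.
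\end{proof}

The following lemma takes the place of injectivity (compare \cite[Lemma 4.1]{Shinkle}).

\begin{lemma}\label{paths}
Let $w$ be a path with at least two edges, and suppose that its subpaths $u$ with one or two edges are tame. Then $w'$ is a path in $\Gamma(\widehat T)$, and $\lambda[u]=[u']$ for all these $u$.
\end{lemma}

\begin{proof}
Let $ab$ be a subpath. The cycle $a,b,[a],[ab],[b]$ maps to a closed walk of length five in the link of $\widehat T\setminus\{a',b'\}$. This link is therefore not bipartite, so by Lemma \ref{links} $a'b'$ is a path and the link is a $5$-cycle. A closed walk of length five in a $5$-cycle takes all its steps in the same direction. Ours begins with $a',b'$, so it continues with $[a'],[a'b'],[b']$.

If $s,t$ are nonconsecutive edges of $w$, then $[s]$ and $[t]$ are disjoint, and hence so are $[s']$ and $[t']$. By Lemma \ref{cross}, $s'$ and $t'$ have no common vertex. Thus $w'$ is a path.
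\end{proof}

\begin{lemma}\label{triangles}
Let $a,b,c$ join a vertex of $\Gamma(T)$ to three other distinct vertices. If the paths $a,b,c,ab,bc,ca$ are tame, then $a',b',c'$ are the sides of a triangle of $\widehat T$.
\end{lemma}

\begin{proof}
Any two of $a',b',c'$ form a path, so the three edges either have a common vertex or form a $3$-cycle. In a $3$-cycle, the paths $a'b'$ and $b'c'$ both end at the common vertex of $a'$ and $c'$, arriving along different edges. Then $\lambda[ab]$ and $\lambda[bc]$ cross, by Lemmas \ref{paths} and \ref{cross}. But $[ab]$ and $[bc]$ are disjoint, as they have a common endpoint in the hexagon formed by the four triangles.
\end{proof}

\begin{lemma}\label{gluing}
Let $abc$ be a path whose proper subpaths are tame. If it is a zigzag, so is $a'b'c'$. If it is a tame fan, then $a'b'c'$ is a fan and $\lambda[abc]=[a'b'c']$.
\end{lemma}

\begin{proof}
By Lemma \ref{paths}, $a'b'c'$ is a path. If $abc$ is a zigzag, then $[a'b']=\lambda[ab]$ and $[b'c']=\lambda[bc]$ are disjoint, and \eqref{hex} applies. If $abc$ is a tame fan, then $\lambda[abc]$ is a diagonal of the hexagon of $a'b'c'$, distinct and disjoint from each of $[a'],[b'],[c'],[a'b'],[b'c']$. The diagonals $a',b',c'$ cross $[a'],[b'],[c']$ respectively, so $\lambda[abc]$ is the ninth diagonal $[a'b'c']$. It is disjoint from $[b']$, so $a'b'c'$ is a fan by \eqref{hex}.
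\end{proof}

We return to the triangulation of Lemma \ref{choice} and assemble the embedding.

\begin{proof}[Proof of Theorem \ref{stable}]
Choose a maximal family of vertex-disjoint stray paths $w$ with $[w]\in\X$. Delete the vertices of $\Gamma$ within distance one of these paths. Each path has at most four vertices, so this removes at most $10k$. Delete also the ends of the exposed edges, of which there are at most $8k$. Finally, delete any vertex of degree one whose neighbor has been deleted. There are at most two of these by (b), and none if $k=0$. In all we have deleted at most $20k$ triangles. Call the others \emph{good}.

If $[w]\in\X$ and every edge of $w$ has a good end, then $w$ is tame. Indeed, no edge of $w$ is exposed. If $w$ were stray, it would share a vertex with a path of the maximal family, and an edge of $w$ at that vertex would have both ends deleted. So Lemma \ref{count} applies. This justifies each use of Lemmas \ref{paths}--\ref{gluing} below.

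Let $v$ be a good triangle of degree two or three. By Lemmas \ref{paths} and \ref{triangles}, a unique triangle $v'$ of $\widehat T$ has $t'$ as a side for every edge $t$ at $v$. None of these $t'$ is a loop of $\Gamma(\widehat T)$, so there is a unique affine map $H_v:v\to v'$ of abstract triangles taking each such $t$ to $t'$. If $v$ is good of degree one, with edge $t$ and neighbor $u$, let $v'$ be the end of $t'$ other than $u'$, and let $H_v:v\to v'$ be the affine map that agrees with $H_u$ on $t$. In all cases $\lambda[t]=[t']$ for the edges $t$ at $v$.

We claim that distinct good triangles $u,v$ have distinct images. This holds by definition if one of them has degree one and is adjacent to the other. Otherwise there are edges $s$ at $u$ and $t$ at $v$ with no common vertex. For adjacent $u,v$ they are supplied by a test path, and for nonadjacent $u,v$ they exist by (a) and (b). Then $[s']$ and $[t']$ are disjoint, so $u'\neq v'$ by Lemma \ref{cross}.

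Now let $b$ join good triangles $u,v$ of degree at least two, with test path $abc$, where $a$ is at $u$. The map $H_u$ takes the end of $b$ singled out by $a$ to the end of $b'$ singled out by $a'$, and $H_v$ does the same for $c$ and $c'$. By Lemma \ref{gluing}, $abc$ and $a'b'c'$ are both fans or both zigzags. So $H_u$ and $H_v$ agree on $b$.

The maps $H_v$ therefore define an embedding $H:U\to S'$. It takes $t$ to $t'$ when both ends of $t$ are good. If $[w]\in\X$ and all vertices of $w$ are good, it takes $[w]$ to $[w']$, which is $\lambda[w]$ by Lemmas \ref{paths} and \ref{gluing}. A deleted triangle has at most three sides in $T$ and lies on at most three one-edge paths, nine two-edge paths and nine test paths. So at most $24\cdot20k$ vertices of $\X$ are lost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $k=0$, so all triangles are good and $\widehat T=\lambda(T)$. The maps $v\mapsto v'$ and $t\mapsto t'$ preserve incidence, the first is injective, and the second is bijective. Since $\Gamma(\widehat T)$ is connected, they form a graph isomorphism. The $H_v$ thus match the triangles of $S$ and $S'$ together with all their side pairings, and define a homeomorphism $H:S\to S'$ that induces $\lambda$.

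For uniqueness, suppose a homeomorphism of $S$ fixes the class of each arc of $T$. After an isotopy it preserves each of these arcs. As $\Gamma$ is simple and connected and has more than one edge, it preserves each triangle. It fixes the corners of each triangle of degree at least two, since it preserves two of its sides. Hence it preserves the direction of every arc of $T$ and fixes all corners of all triangles. By the Alexander trick it is isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exhaust}]
By Proposition \ref{flips}, we can list the triangulations of $S$ as $T_0=T,T_1,\dots$ so that each $T_i$ with $i>0$ comes from an earlier $T_j$ by flipping an arc $a$. The graph $\Gamma(T_j)$ is connected with at least three vertices, and $a$ is not a loop, so $a$ belongs to a path $ab$. Put $\X_0=\X$, and let $\X_i$ be spanned by $\X_{i-1}$ and the arcs $[a],[b],[ab]$ taken with respect to $T_j$. Then $T_i\subseteq\X_i$, so these finite complexes exhaust $\A(S)$.

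Suppose $\X_{i-1}$ is strongly rigid, and let $\lambda:\X_i\to\A(S')$ be edge-preserving with $d(S')\leq d(S)$. A homeomorphism $H$, unique up to isotopy, induces $\lambda$ on $\X_{i-1}$, and in particular on $T_j$. Lemma \ref{paths}, applied to $T_j$ with $k=0$, shows that $H$ and $\lambda$ agree on the three new arcs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{whole}]
On each $\X_i$ the map is induced by a homeomorphism. These homeomorphisms agree on $\X_0$, so they are all isotopic.
\end{proof}

\section{Targets of Larger Dimension}

In this section $S=S_{g,n}$ and $S'=S_{g',n'}$. We begin with the embeddings needed for Theorem \ref{classify}. The first is a version of the familiar construction that adds a puncture away from all simple geodesics.

\begin{lemma}\label{examples}
The complex $\A(S_{g,n})$ embeds in $\A(S_{g,n+1})$ and, if $n\geq2$, in $\A(S_{g+1,n-1})$.
\end{lemma}

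\begin{proof}
Represent all arcs by geodesics. They meet a small horocyclic neighborhood of a marked point $x$ only in rays to $x$. There are countably many arcs, so some point $z$ of the horocycle lies on none of them. Replace the neighborhood by an annulus with one marked point on its free boundary, and join the points of the horocycle other than $z$ to this marked point by paths with disjoint interiors. This extends each arc to the new surface and preserves disjointness. Collapsing the new boundary circle recovers the original arcs, so the extended arcs are essential and distinct.

Gluing a once-marked monogon to the new boundary gives $S_{g,n+1}$. Opening two marked points in this way and gluing the two circles together gives $S_{g+1,n-1}$. In each case the arc complex of the opened surface embeds in the link of the gluing arc.
\end{proof}

For the converse we must connect the good triangles across the deleted ones. We will do this with many parallel arcs, most of which $\lambda$ must treat correctly. The next lemma makes room for their endpoints.

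\begin{lemma}\label{menger}
Given $\mu\geq1$ and $f:\mathbb N\to\mathbb N$, the following holds in every sufficiently large finite connected trivalent graph. Each nonempty set of at most $\mu$ vertices lies in a proper set of vertices $W$ such that the edges $e_1,\dots,e_m$ leaving $W$ lead to the first vertices of $m$ vertex-disjoint paths outside $W$, each with $f(|W|)$ vertices.
\end{lemma}

\begin{proof}
Start with the given set as $W$, and let $Z$ be the set of vertices at distance more than $f(|W|)$ from it. Suppose $Z\neq\emptyset$. By Menger's theorem, either there are $m$ edge-disjoint paths from $W$ to $Z$, or some set containing $W$ and missing $Z$ is left by fewer than $m$ edges. In the first case the paths leave $W$ by different edges, and they share no interior vertex since the graph is trivalent, so their initial portions are as required. In the second case replace $W$ by the new set and repeat. This happens at most $3\mu$ times. So the sizes of all the sets $W$ and of their $f(|W|)$-neighborhoods are bounded in terms of $\mu$ and $f$, and in a large enough graph $Z$ is never empty.
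\end{proof}

\begin{prop}\label{bridge}
Given $k$, suppose that $d(S)$ is sufficiently large. Let $\Sigma$ be $S$ with an open disk around each marked point removed. There is a finite subcomplex $\Y\subseteq\A(S)$ with the following property. If $d(S')\leq d(S)+k$ and there is an edge-preserving map $\lambda:\Y\to\A(S')$, then $\Sigma$ embeds in $S'$, away from the marked points, so that every complementary component contains a marked point.
\end{prop}

\begin{proof}
Let $T$ be as in Lemma \ref{choice}; its dual graph is now trivalent. In Step 3 we construct a second triangulation $T^*$ from a set of triangles of $T$, some paths in $\Gamma(T)$, and some runs of vertices of their polygons. There are finitely many possibilities for these data, and we fix in advance one $T^*$ for each. Let $\Y$ be spanned by $T$, all the $T^*$, and the arcs $[w]$ for all paths $w$ in their dual graphs. This complex is finite and contains $\X$. Let $\lambda$ be given, and let $H$ be as in the proof of Theorem \ref{stable}. The bounds of Lemma \ref{count} hold for our $k$, since $d(S')-d(S)\leq k$. They show that, in any family of vertex-disjoint paths in $\Gamma(T)$ or in $\Gamma(T^*)$, at most $5k$ members have a subpath that is not tame.

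\medskip
\emph{Step 1: Cutting.} Apply Lemma \ref{menger} with $\mu=20k+1$ to a nonempty set containing the deleted triangles. Take $f(|W|)=(5k+1)L$, where $L$ is a large number, depending only on $k$ and $|W|$, to be chosen in Step 3. Let $Q_1,\dots,Q_m$ be the polygons of the resulting paths. Let $\sigma\subset T$ consist of the arcs that are neither edges of these paths nor sides of triangles in $W$. Each arc of $\sigma$ has good triangles on both sides.

Cutting $S$ along $\sigma$ leaves some single good triangles and a possibly disconnected surface $V$, formed from the triangles of $W$ by attaching each $Q_l$ along $e_l$. The other sides of $Q_l$ form an interval $I_l$, and these intervals make up $\partial V$. Cutting $S'$ along $\lambda(\sigma)$ leaves the $H$-images of the single triangles and a remainder $V'$. The surface $V'$ contains the polygons $H(Q_l)$, and the intervals $H(I_l)$ lie in its boundary. Until Step 5, vertices and ends of arcs are taken in the cut surfaces $V$ and $V'$.

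\medskip
\emph{Step 2: Controlling endpoints.} For a vertex $p$ in the interior of $I_l$, let $\varepsilon_p$ be the diagonal of $Q_l$ joining its two neighbors. Call $p$ \emph{pinned} if $\lambda(\varepsilon_p)=H(\varepsilon_p)$. An arc of $V$ crosses $\varepsilon_p$ exactly when it has an end at $p$, and likewise in $V'$. So, for arcs $y\in\Y$ in $V$,
\begin{equation}\label{pin}
\text{if $p$ is pinned and $\lambda(y)$ has an end at $H(p)$, then $y$ has an end at $p$.}
\end{equation}

We claim that each $I_l$ has a run of at least $L/2-1$ consecutive pinned vertices. Divide the path of $Q_l$ into $5k+1$ paths with $L$ vertices each. One of them, say $w$, has only tame subpaths. We show that $\lambda[u]=H[u]$ for each subpath $u$ of $w$. For at most two edges this is Lemma \ref{paths}. For longer $u$, tameness gives $\lambda[u]=H(\delta)$ for a diagonal $\delta$ of the polygon of $u$, and by induction $\lambda=H$ on all diagonals other than $[u]$. Suppose $\delta\neq[u]$. Then some diagonal distinct and disjoint from $[u]$ equals or crosses $\delta$. Indeed, if $\delta$ is disjoint from $[u]$, take $\delta$ itself. If it crosses $[u]$, a fifth vertex of the polygon lies between an end of $\delta$ and an end of $[u]$, and we join that vertex to the other end of $[u]$. Either way, $\lambda$ fails to be edge-preserving. So $\lambda=H$ on all diagonals of the polygon of $w$. All but at most two of its $L+2$ sides lie in $I_l$, and the claim follows.

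\medskip
\emph{Step 3: A second triangulation.} Call the interior marked points of $V$ and the endpoints of the $I_l$ \emph{special}. Choose disjoint properly embedded segments, missing the marked points and ending on the $I_l$, that cut $V$ into disks with exactly one special point each, as follows. First, for each interior marked point $x$, use one segment to cut off a disk that contains $x$ and meets $\partial V$ in a subinterval $J_x$ of some $I_l$. Next cut each remaining component into a single disk. Finally cut off all but one of the special points on the boundary of that disk. The surface $V$ is homeomorphic to one glued from $|W|$ triangles whose vertices are the special points. So the number of segments is bounded in terms of $|W|$.

Put $D=21k+3$. A \emph{block} is an interval of $D$ consecutive sides whose vertices lie in one of the runs from Step 2. For $L$ large in terms of $k$ and $|W|$, we can slide the ends of the segments into these runs, keeping their order, and arrange the following. Each segment thickens to a polygon that meets $\partial V$ in two disjoint blocks; these polygons are pairwise disjoint; and each $J_x$ contains a further block disjoint from them. In particular, all vertices of $J_x$ are pinned.

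In each such polygon, label the blocks $p_0,\dots,p_D$ and $q_0,\dots,q_D$ so that $p_0q_0$ and $p_Dq_D$ are sides, and draw all the arcs $p_iq_i$ and $p_{i+1}q_i$. Join each $x$, within its disk, to all vertices of the further block in $J_x$. Extend these arcs and $\sigma$ to a triangulation $T^*$ of $S$.

\medskip
\emph{Step 4: Finding bands in $V'$.} Extend $\lambda(T^*)$ by a set $E^*$ of at most $k$ arcs to a triangulation $\widehat T^*$. Call an interior vertex $p$ of a block \emph{clear} if no arc of $E^*$ ends at $H(p)$. At most $2k$ such vertices fail to be clear.

Let $p,p^+$ be consecutive clear vertices, and consider the triangle of $\widehat T^*$ in $V'$ along the side $H(pp^+)$. We claim:
\begin{quote}
$(*)$ Its other sides at $H(p)$ and $H(p^+)$ are $\lambda(y)$ and $\lambda(y^+)$, for arcs $y,y^+\in T^*\setminus\sigma$ with ends at $p$ and $p^+$ respectively.
\end{quote}
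This follows from \eqref{pin}, provided neither side lies in $\partial V'$. Suppose the side at $H(p)$ were $H(p^-p)$, where $p^-$ is the other neighbor of $p$. The third side would be the arc $H(\varepsilon_p)$, which is not in $E^*$ since $p^+$ is clear. By \eqref{pin}, an arc of $T^*\setminus\sigma$ would join $p^-$ to $p^+$, and there is none. The side at $H(p^+)$ is handled in the same way.

Consider one of the polygons of Step 3. For $i=1,4,\dots,D-2$, the arcs
\[a_1=p_iq_{i-1},\quad a_2=p_iq_i,\quad a_3=p_{i+1}q_i,\quad a_4=p_{i+1}q_{i+1},\quad a_5=p_{i+2}q_{i+1}\]
form a path in $\Gamma(T^*)$, and these $7k+1$ paths are vertex-disjoint. So we can choose $i$ such that all subpaths are tame and $p_i,p_{i+1},q_i,q_{i+1}$ are clear. By Lemma \ref{paths} the arcs $a_j'=\lambda(a_j)$ form a path, so two of them share a triangle only if they are consecutive. By $(*)$, the triangle along $H(p_ip_{i+1})$ has one of $a_1',a_2'$ at $H(p_i)$ and one of $a_3',a_4'$ at $H(p_{i+1})$. These must be $a_2'$ and $a_3'$. Similarly, the triangle along $H(q_iq_{i+1})$ has $a_3'$ at $H(q_i)$ and $a_4'$ at $H(q_{i+1})$. Glued along $a_3'$, the two triangles form a quadrilateral with vertices
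\[H(p_i),\quad H(p_{i+1}),\quad H(q_{i+1}),\quad H(q_i)\]
in this cyclic order. Thus the restriction of $H$ to the sides $p_ip_{i+1}$ and $q_iq_{i+1}$ extends to a homeomorphism between the quadrilateral $p_ip_{i+1}q_{i+1}q_i$ and this one. Move the segment of Step 3, within its polygon, so that it runs through $p_ip_{i+1}q_{i+1}q_i$. The image quadrilaterals of different segments consist of different triangles of $\widehat T^*$, so they have disjoint interiors.

\medskip
\emph{Step 5: The embedding.} Shorten each $I_l$ slightly at both ends. Let $V_1\subset V$ be a thin regular neighborhood of these intervals and the segments. Its complement in $V$ consists of one disk for each special point. By Step 4, the restriction of $H$ to the intervals extends to an embedding $h:V_1\to V'$, whose image consists of thin collars along the $H(I_l)$ and strips through the image quadrilaterals. Put $h=H$ on the single triangles of Step 1. Now reglue along $\sigma$ and remove small neighborhoods of the marked points. What remains of $V_1$ and the single triangles is the complement in $S$ of one disk around each marked point. We have thus embedded $\Sigma$ in $S'$, away from the marked points.

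For a marked point $x$ of $S$, let $C_x$ be the component of $S'\setminus h(\Sigma)$ adjacent to the image of the boundary circle around $x$. Every component is of this form. If $x$ is an endpoint of an arc $t\in\sigma$, then the corresponding end of $H(t)$ leads through $C_x$ to a marked point.

Otherwise $x$ is an interior marked point of $V$. Choose consecutive clear vertices $p,p^+$ in the further block of $J_x$. The only arcs of $T^*\setminus\sigma$ at these vertices are $y=px$ and $y^+=p^+x$. By $(*)$, the arcs $\lambda(y)$ and $\lambda(y^+)$ lead from $H(p)$ and $H(p^+)$ to a common vertex $z$ of $V'$. By \eqref{pin}, $z$ is not the image of a pinned vertex.

The arc $\lambda(y)$ misses the strips. If the collars are thin enough, it therefore meets $h(V_1)$ only in an initial piece and possibly a final piece, and after the initial piece it lies in $C_x$. If there is no final piece, $C_x$ contains the marked point $z$. Otherwise $z=H(u)$ for an unpinned vertex $u$ in the interior of some $I_l$. Such a vertex lies in no interval $J_{x'}$, so the disk of Step 3 containing $u$ has its special point on $\partial V$. That point is an endpoint $x_0$ of an arc of $\sigma$, and $\lambda(y)$ re-enters $h(V_1)$ through the image of the circle around $x_0$. Hence $C_x=C_{x_0}$, which contains a marked point.
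\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Take $d_0$ and $\Y$ from Proposition \ref{bridge}. If (iii) holds, apply the first embedding of Lemma \ref{examples} $(g'+n')-(g+n)$ times and then the second $g'-g$ times. This gives (ii), and (ii) implies (i) by restriction.

Suppose (i) holds, and embed $\Sigma$ in $S'$ as in Proposition \ref{bridge}. Let the complementary components have genera $g_1,\dots,g_s$. They have $n$ boundary circles in total, and each contains a marked point, so $s\leq n$ and $s\leq n'$. Additivity of the Euler characteristic gives
\[g'=g+n-s+\sum_{i=1}^s g_i.\]
Hence $g'\geq g$ and $g'+n'\geq g+n$.
\end{proof}

\end{document}
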